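\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\End}{\mathrm{End}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfgl}{\mathfrak{gl}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\msc}{\mathsf{c}}
\newcommand{\msE}{\mathsf{E}}
\newcommand{\mss}{\mathsf{s}}
\newcommand{\mst}{\mathsf{t}}
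\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\setlength{\parskip}{0.5em}

\begin{center}
{\Large\textbf{A short proof of quantum Schur--Weyl duality in type $P$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ahmed, Grantcharov and Guay built a quantization $\mfU_q\mfp_n$ of the periplectic Lie superalgebra from an explicit matrix $S$. They showed that the periplectic $q$-Brauer algebra maps onto the centralizer of $\mfU_q\mfp_n$ on $\C_q(n|n)^{\ot l}$, bijectively if $n\ge l$. We give a short proof of this theorem for all $n$ and $l$. It includes a proof by hand of the quantum Yang--Baxter equation for $S$ and an algebraic proof of the first fundamental theorem of invariant theory for $\mfp_n$. We also recover the quantization property.
\end{abstract}

\section*{Introduction}

The periplectic Lie superalgebra $\mfp_n$ preserves an odd symmetric form on $V=\C(n|n)$. Moon \cite{Mo} described its centralizer on $V^{\ot l}$ for $n\ge l$. The general case rests on the first fundamental theorem of Deligne, Lehrer and Zhang \cite{DLZ}, whose proof uses super algebraic geometry. Following the approach of \cite{FRT} and \cite{Ol}, Ahmed, Grantcharov and Guay \cite{AGG} defined a quantization $\mfU_q\mfp_n$ and a periplectic $q$-Brauer algebra $\mfB_{q,l}$. Their centralizer theorem \cite[Theorem 5.5]{AGG} says that $\mfB_{q,l}\to\End_{\mfU_q\mfp_n}(\C_q(n|n)^{\ot l})$ is always surjective, and is injective for $n\ge l$. Rui and Song \cite{RS} later obtained a basis of $\mfB_{q,l}$ by means of a diagram category.

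Everything in \cite{AGG} depends on the quantum Yang--Baxter equation for a matrix $S$. It is proved there by interpolation in $q$, which leaves three identities in $\End(V^{\ot3})$ to long computations that are not displayed. The invariance of the cup and the cap is then checked case by case, and the centralizer is found by comparison with the classical one.

The aim of this paper is a complete proof of the centralizer theorem in which every computation takes a few lines. It is based on three observations.
\begin{enumerate}
\item Inverting $q$ inverts $S$. This gives the invariance of the cup and the cap at once.
\item The operator $PS$, where $P$ is the super-permutation, satisfies a quadratic relation. This forces the tensors on which the braid relation holds to form a submodule. It is therefore enough to test ordered tensors, and only two of these require a calculation.
\item On $\mfp_n$-invariant tensors modulo the obvious ones, the last Jucys--Murphy element of the symmetric group acts as $1$. Only rectangular partitions survive, and a multiplicity one argument excludes them.
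\end{enumerate}
No result of \cite{AGG}, \cite{Mo}, \cite{DLZ} or \cite{RS} is used. Apart from textbook facts, we need only Schur--Weyl duality for $\mfgl_{n|n}$ and the spectrum of a Jucys--Murphy element, both recalled in Section~\ref{sec:inv}.

Several ingredients are borrowed. The definitions and the expression \eqref{eq:S} for $S$ come from \cite{AGG}, and the final comparison with $q=1$ is the strategy of \cite{AGG} and \cite{BGJKW}. The tensor \eqref{eq:casimir} is the fake Casimir element of \cite{BDEA}, and the operator in \eqref{eq:JM} is a Jucys--Murphy element of the periplectic Brauer algebra \cite{Co}. The multiplicity bound is the usual argument for spherical vectors from an Iwasawa decomposition. The spanning set in Lemma~\ref{lem:dim} is modelled on those for Brauer and Birman--Murakami--Wenzl algebras, and Section~\ref{sec:limit} follows the usual way of taking a classical limit in the formalism of \cite{FRT}. Another reduction of a braid equation of Hecke type to a few tensors appears in \cite{Sk}.

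Section~\ref{sec:p} fixes notation and Section~\ref{sec:inv} determines the classical invariants. The Yang--Baxter equation is Theorem~\ref{thm:YBE}. Section~\ref{sec:limit}, which is not needed afterwards, reproves the quantization theorem of \cite{AGG}. The main result is Theorem~\ref{thm:main}.

\section{The periplectic Lie superalgebra}\label{sec:p}

The superspace $V=\C(n|n)$ has basis $e_a$, $1\le|a|\le n$, with parity $p(a)=0$ for $a>0$ and $p(a)=1$ for $a<0$. We call $|a|$ the \emph{level} of $e_a$. Operators act on tensors by the rule $(A\ot B)(v\ot w)=(-1)^{|B||v|}Av\ot Bw$, and $P(v\ot w)=(-1)^{|v||w|}w\ot v$.

Let $\iota$ be the involution of $\mfgl_{n|n}=\End(V)$ given on matrix units by $\iota(E_{ij})=-(-1)^{p(i)(p(j)+1)}E_{-j,-i}$. Its fixed points form $\mfp_n$, which is spanned by the elements $\msE_{ij}=E_{ij}+\iota(E_{ij})$. For $i>0$ put $h_i=E_{ii}+E_{-i,-i}$, so that $\iota(h_i)=-h_i$. Let $\mfb_n$ be the subalgebra spanned by the $E_{ji}$ with $|j|<|i|$ and the $h_i,E_{i,-i}$ with $i>0$. Then $\mfgl_{n|n}=\mfb_n\oplus\mfp_n$. Set
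\[
\mss=\sum_{|j|<|i|}(-1)^{p(j)}\msE_{ij}\ot E_{ji}+\sum_{i>0}\big(\tfrac12\msE_{ii}\ot h_i+E_{-i,i}\ot E_{i,-i}\big),
\qquad C=\sum_{i>0}h_i\ot h_i .
\]
Thus $\mss=\sum_\alpha X_\alpha\ot Y_\alpha$, where $\{X_\alpha\}$ is a basis of $\mfp_n$ and $\{Y_\alpha\}$ is the above basis of $\mfb_n$. The cobracket that the Manin triple $(\mfgl_{n|n},\mfp_n,\mfb_n)$ defines on $\mfp_n$ is $\delta(X)=[X\ot1+1\ot X,\mss]$.

Put $u_a=e_a\ot e_{-a}$. Define the cup $\omega$, the cap $\vartheta$ and an even operator $\mfc$ on $V^{\ot2}$ by
\[
\omega=\sum_a u_a,\qquad \vartheta(e_a\ot e_b)=(-1)^{p(a)}\delta_{a,-b},\qquad \mfc(w)=\vartheta(w)\,\omega .
\]
For all $X\in\mfgl_{n|n}$ we have
\begin{equation}\label{eq:adj}
(1\ot X)\omega=-(\iota(X)\ot1)\omega,\qquad \vartheta\circ(X\ot1)=-\vartheta\circ(1\ot\iota(X)).
\end{equation}
Indeed, for $X=E_{ij}$ both sides of the first identity equal $(-1)^{p(i)(p(j)+1)}e_{-j}\ot e_i$. Both sides of the second send $e_j\ot e_{-i}$ to $(-1)^{p(i)}$ and kill the other basis tensors. In particular $\omega$ and $\vartheta$ are $\mfp_n$-invariant.

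The operator $(-1)^{p(j)}\msE_{ij}\ot E_{ji}$ is the sum of the two operators
\begin{equation}\label{eq:two}
e_j\ot e_i\mapsto P(e_j\ot e_i)\qquad\text{and}\qquad u_{-i}\mapsto\vartheta(u_{-i})\,u_{-j},
\end{equation}
each of which kills the other basis tensors. Summing over all $i,j$ gives
\begin{equation}\label{eq:casimir}
\sum_{i,j}(-1)^{p(j)}\msE_{ij}\ot E_{ji}=P+\mfc .
\end{equation}

Finally, let $\sigma=P_{12}P_{23}$. It moves the third factor of $V^{\ot3}$ to the front, so $\sigma A_{12}=A_{23}\sigma$ for even $A$. From $\mfc_{23}(\omega\ot e_a)=-(-1)^{p(a)}e_a\ot\omega$ and $\mfc_{12}(e_a\ot\omega)=(-1)^{p(a)}\omega\ot e_a$ we get
\begin{equation}\label{eq:zigzag}
\mfc_{23}=-\sigma\ \text{ on }\omega\ot V,\qquad \mfc_{12}=\sigma^{-1}\ \text{ on }V\ot\omega .
\end{equation}

\section{Tensor invariants}\label{sec:inv}

The symmetric group $\mfS_N$ acts on $V^{\ot N}$ through $P$. Let $W_\lambda$ be its irreducible module labelled by the partition $\lambda$. We use two classical facts.
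\begin{itemize}
\item[(A)] \cite{BR,Se} As a module over $\mfgl_{n|n}\times\mfS_N$, we have $V^{\ot N}=\bigoplus_\lambda L_\lambda\ot W_\lambda$. The sum runs over the partitions of $N$ with $\lambda_{n+1}\le n$, and each $L_\lambda$ is irreducible.
\item[(B)] \cite{OV} The eigenvalues of $J_N=\sum_{a<N}(a\;N)$ on $W_\lambda$ are the contents (column minus row) of the removable boxes of $\lambda$.
\end{itemize}

For a perfect matching $M$ of $\{1,\dots,2k\}$, let $\Omega_M$ be the image of $\omega^{\ot k}$ under a permutation that carries $\{1,2\},\{3,4\},\dots$ to the pairs of $M$. Since $P\omega=\omega$, this tensor is well defined up to sign. Let $I_N$ be the space of $\mfp_n$-invariants in $V^{\ot N}$, and let $I'_N\subset I_N$ be the span of the $\Omega_M$ (zero if $N$ is odd). The following theorem is due to Deligne, Lehrer and Zhang \cite{DLZ}.

\begin{theorem}\label{thm:FFT}
$I_N=I_N'$ for all $n$ and $N$.
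\end{theorem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Suppose that $W_\lambda$ occurs in $I_N/I'_N$.

\emph{Step 1: $\lambda$ is a rectangle.} Write $X^{(a)}$ for the action of $X$ on the $a$-th factor. If $v\in I_N$, then
\[
\sum_{a=1}^N\sum_{i,j}(-1)^{p(i)}E_{ji}^{(N)}\msE_{ij}^{(a)}\,v=0 .
\]
For $a<N$ the inner sum is $P_{aN}+\mfc_{aN}$, by \eqref{eq:casimir}. For $a=N$ it is $-1$, because $\sum_{i,j}(-1)^{p(i)}E_{ji}E_{ij}=0$ and $\sum_{i,j}(-1)^{p(i)}E_{ji}\,\iota(E_{ij})=-\sum_iE_{-i,-i}$. Hence
\begin{equation}\label{eq:JM}
\sum_{a<N}(P_{aN}+\mfc_{aN})\,v=v .
\end{equation}
As $\vartheta$ is invariant, $\mfc_{aN}v$ is a permutation of an element of $I_{N-2}\ot\omega$. By induction it lies in $I'_N$. So $J_N$ acts as $1$ on $I_N/I'_N$. Distinct removable boxes have distinct contents, so (B) shows that $\lambda$ is a rectangle with $m$ rows and $m+1$ columns, for some $m\geq1$. By (A), $m\le n$.

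\emph{Step 2: $W_\lambda$ occurs at most once in $I_N$.} By (A), its multiplicity is the dimension of the space of $\mfp_n$-invariants in $L=L_\lambda$. Let $\mfn$ be the algebra of strictly upper triangular matrices for the order $1,-1,2,-2,\dots$ of the indices. Since $L$ is generated by a lowest weight vector, $\mfn L$ has codimension one in $L$. It is stable under $\mfb_n$, which consists of upper triangular matrices. If $v\in L$ is a nonzero homogeneous invariant, then $L=\mfU(\mfgl_{n|n})v=\mfU(\mfb_n)v$ by the PBW theorem, so $v\notin\mfn L$. The invariants therefore embed in the line $L/\mfn L$.

\emph{Step 3: $W_\lambda$ occurs in $I'_N$.} Put $k=m(m+1)/2=N/2$ and $U=\langle e_1,\dots,e_m\rangle$. List the elements $E_{i,-j}+E_{j,-i}$ of $\mfgl_{n|n}$ with $1\le i\le j\le m$ as $Z_1,\dots,Z_k$. They anticommute and kill $U\ot U$. They send $\omega$ to the vectors $2(e_i\ot e_j+e_j\ot e_i)$, which form a basis $y_1,\dots,y_k$ of $\mathrm{Sym}^2U$. Hence
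\[
Z_1\cdots Z_k\,\omega^{\ot k}=\pm\sum_{\pi\in\mfS_k}\sgn(\pi)\,y_{\pi(1)}\ot\cdots\ot y_{\pi(k)}\neq0 .
\]
This vector spans $\Lambda^k(\mathrm{Sym}^2U)\subset U^{\ot N}$, on which $GL(U)$ acts by $\det^{m+1}$. By ordinary Schur--Weyl duality it is $W_\lambda$-isotypic. The $Z_r$ commute with $\mfS_N$, so $\omega^{\ot k}$ itself has a nonzero $W_\lambda$-isotypic component. Thus $W_\lambda$ occurs in $I'_N=\C\mfS_N\,\omega^{\ot k}$.

Steps 2 and 3 contradict the choice of $\lambda$.
\end{proof}

\section{The Yang--Baxter equation and the quantized enveloping superalgebra}\label{sec:Uq}

Let $V_q=\C(q)\ot V$ and $\eps=q-q^{-1}$. The matrix of \cite[Definition 3.1]{AGG} is
\begin{equation}\label{eq:S}
S=1+\eps\,\mss+\Big(\frac{q+q^{-1}}2-1\Big)C\ \in\ \End(V_q^{\ot2}).
\end{equation}
Put $R=PS$ and $\omega_m=\sum_{|a|\le m}u_a$. Put $\mu_a=q$ for $a>0$ and $\mu_a=-q^{-1}$ for $a<0$. By \eqref{eq:two}, we have, with $i>0$,
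\begin{equation}\label{eq:R}
\begin{aligned}
R(e_a\ot e_b)&=P(e_a\ot e_b)&&\text{if }|a|>|b|,\\
R(e_a\ot e_b)&=P(e_a\ot e_b)+\eps\,e_a\ot e_b&&\text{if }|a|<|b|,\\
R(e_a\ot e_a)&=\mu_a\,e_a\ot e_a,\\
Ru_i&=q\,u_{-i}+\eps\,u_i+\eps\,\omega_{i-1},\\
Ru_{-i}&=q^{-1}u_i-\eps\,\omega_{i-1}.
\end{aligned}
\end{equation}
In particular $u_i+u_{-i}$ and $\omega_m$ are fixed by $P$ and multiplied by $q$ under $R$.

\begin{lemma}\label{lem:basic}
\textup{(a)} $R^2=\eps R+1$, that is, $(R-q)(R+q^{-1})=0$.

\textup{(b)} $S_{13}S_{23}$ fixes $\omega\ot V_q$ pointwise, and $(\vartheta\ot1)S_{13}S_{23}=\vartheta\ot1$.
\end{lemma}

\begin{proof}
(a) This is clear on $e_a\ot e_b$ unless $b=-a$, and it is clear on $u_i+u_{-i}$. It holds on $u_{-i}$ because $(R+q^{-1})u_{-i}=q^{-1}(u_i+u_{-i})-\eps\,\omega_{i-1}$ is killed by $R-q$.

(b) Let $\ol S$ be the result of replacing $q$ by $q^{-1}$ in $S$. We claim that $\ol SS=1$. By \eqref{eq:R}, only the vectors $u_{-i}$ need a check, and
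\[
\ol SSu_{-i}=\ol S(q^{-1}u_{-i}-\eps\,\omega_{i-1})=q^{-1}(q\,u_{-i}+\eps\,\omega_{i-1})-\eps q^{-1}\omega_{i-1}=u_{-i}.
\]
The map $-\iota\ot1$ fixes $1$ and $C$ and negates $\mss$, so it interchanges $S$ and $\ol S=S^{-1}$. Now \eqref{eq:adj} says that $S_{23}=S_{13}^{-1}$ on $\omega\ot V_q$, and that $(\vartheta\ot1)S_{13}=(\vartheta\ot1)S_{23}^{-1}$.
\end{proof}

On the tensors with both levels at most $m$, the operator $S$ restricts to the same matrix for $\mfp_m$. Since $R_{12}R_{23}=\sigma S_{13}S_{23}$, part (b) for $\mfp_m$ gives
\begin{equation}\label{eq:slide}
R_{12}R_{23}(\omega_m\ot e_c)=\sigma(\omega_m\ot e_c)\qquad\text{for }|c|\le m .
\end{equation}

\begin{theorem}\label{thm:YBE}
$S_{12}S_{13}S_{23}=S_{23}S_{13}S_{12}$. Equivalently, $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$.
\end{theorem}

\begin{proof}
Put $x=R_{12}$, $y=R_{23}$ and $D=xyx-yxy=P_{13}(S_{23}S_{13}S_{12}-S_{12}S_{13}S_{23})$. Lemma~\ref{lem:basic}(a) gives
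\[
xD+Dy=x^2yx-yxy^2=\eps D,
\]
and symmetrically $yD+Dx=\eps D$. Hence \emph{$\ker D$ is stable under $x$ and $y$}.

Write $[a,b,c]=e_a\ot e_b\ot e_c$. By the first line of \eqref{eq:R}, every basis tensor arises, up to sign, by applying $x$ and $y$ to one with $|a|\ge|b|\ge|c|$. So it suffices to treat these. Recall that $\sigma x=y\sigma$.

\emph{Case 1: $|a|>|b|\geq|c|$.} The tensors $[a,b',c']$ with $|b'|,|c'|<|a|$ span a $y$-stable space on which $yx=\sigma^{-1}$. On this space $x(yx)=x\sigma^{-1}=\sigma^{-1}y=(yx)y$.

\emph{Case 2: $|a|=|b|=i>|c|$.} The tensors $[\pm i,\pm i,c]$ and $\omega_{i-1}\ot e_c$ span an $x$-stable space. On it $xy=\sigma$, by \eqref{eq:R} and \eqref{eq:slide}. So on this space $(xy)x=\sigma x=y\sigma=y(xy)$.

\emph{Case 3: $|a|=|b|=|c|=i$.} Clearly $D[a,a,a]=0$. Next let $z=[a,a,-a]$. Then $xz=\mu_az$, so $Dz=(\mu_a-y)xyz$. Put $\xi=x(e_a\ot\omega_{i-1})$. As in Case 1, $y\xi=(-1)^{p(a)}\omega_{i-1}\ot e_a$. From \eqref{eq:R},
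\begin{align*}
xy[i,i,-i]&=x\big(q[i,-i,i]+\eps[i,i,-i]+\eps\,e_i\ot\omega_{i-1}\big)\\
&=q^2[-i,i,i]+q\eps\,e_i\ot(u_i+u_{-i})+q\eps\,(y+q^{-1})\xi,\\[2pt]
xy[-i,-i,i]&=x\big(q^{-1}[-i,i,-i]-\eps\,e_{-i}\ot\omega_{i-1}\big)\\
&=q^{-2}[i,-i,-i]+q^{-1}\eps\,(y-q)\xi .
\end{align*}
In both results every summand is killed by $y-\mu_a$. Hence $Dz=0$.

By Cases 1 and 2, $\ker D$ contains all basis tensors whose levels are not all equal. Modulo these and $z$, the vector $yz$ is a nonzero multiple of $[a,-a,a]$. So $[a,-a,a]\in\ker D$. Applying $x$ to it gives $[-a,a,a]\in\ker D$ in the same way.
\end{proof}

\begin{definition}[\cite{AGG}]
The $\C(q)$-superalgebra $\mfU_q\mfp_n$ is generated by the entries of an even matrix $T=\sum t_{ij}\ot E_{ij}\in\mfU_q\mfp_n\ot\mfb_n$ and the inverses of the $t_{ii}$, subject to $T_{12}T_{13}S_{23}=S_{23}T_{13}T_{12}$. Its coproduct is given by $(\Delta\ot1)T=T_{13}T_{23}$.
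\end{definition}

By Theorem~\ref{thm:YBE}, $\mfU_q\mfp_n$ acts on $V_q^{\ot l}$ through $T\mapsto S_{1,l+1}\cdots S_{l,l+1}$. Define $\Theta$ and the elements $\tau_\alpha\in\mfU_q\mfp_n$ by
\[
T=1+\eps\,\Theta,\qquad \Theta=\sum_\alpha\tau_\alpha\ot Y_\alpha .
\]
Let $\mcA\subset\C(q)$ be the local ring of functions regular at $q=1$. Since $S=1+\eps\big(\mss+\frac{q-1}{2(q+1)}C\big)$, we see that
\begin{equation}\label{eq:spec}
\text{the matrix of $\tau_\alpha$ on $V_q^{\ot l}$ has entries in $\mcA$, and its value at $q=1$ is the matrix of $X_\alpha$.}
\end{equation}

\section{The classical limit}\label{sec:limit}

Let $\mfU_\mcA$ be the $\mcA$-subalgebra generated by the $\tau_\alpha$. Up to units of $\mcA$, these are the generators used in \cite{AGG}. A bar now denotes reduction modulo $q-1$. The argument below is unchanged if $\mcA$ is replaced by $\C[[\hbar]]$ and $q$ by $e^{\hbar/2}$. It thus gives \cite[Theorems 4.1 and 4.3]{AGG}, where the isomorphism differs from ours by the parity automorphism.

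\begin{theorem}
The assignment $X_\alpha\mapsto\ol\tau_\alpha$ extends to an isomorphism $\mfU\mfp_n\to\mfU_\mcA/(q-1)\mfU_\mcA$. Under it, $\eps^{-1}(\Delta-\Delta^{\mathrm{op}})$ reduces to the co-Poisson bracket that extends $\delta$.
\end{theorem}

\begin{proof}
Divide the defining relation and the Yang--Baxter equation by $\eps^2$, and reduce. This gives
\[
[\ol\Theta_{12},\ol\Theta_{13}]=-[\ol\Theta_{12}+\ol\Theta_{13},\mss_{23}],\qquad
[\mss_{12},\mss_{13}]=-[\mss_{12}+\mss_{13},\mss_{23}].
\]
The coefficients of $Y_\alpha\ot Y_\beta$ express $[\ol\tau_\alpha,\ol\tau_\beta]$ and $[X_\alpha,X_\beta]$ as the same linear combination of the $\ol\tau_\gamma$ and of the $X_\gamma$, respectively. So we obtain a surjective homomorphism.

By \eqref{eq:spec}, an element $u$ of its kernel kills every $V^{\ot l}$, $l\geq 0$. Suppose that $u\ne0$ has PBW degree $d$, and let $u_J$ be its action on the factors of $V^{\ot d}$ indexed by $J\subset\{1,\dots,d\}$. Then $0=\sum_J(-1)^{d-|J|}u_J$ is the symmetrization in $\mfp_n^{\ot d}$ of the leading term of $u$, which is absurd.

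Finally, $(\Delta\ot1)\Theta=\Theta_{13}+\Theta_{23}+\eps\,\Theta_{13}\Theta_{23}$. So $\eps^{-1}(\Delta-\Delta^{\mathrm{op}})\ot1$ sends $\Theta$ to $[\Theta_{13},\Theta_{23}]$, which reduces to
\[
[\mss_{13},\mss_{23}]=[\mss_{13}+\mss_{23},\mss_{12}]=\sum_\alpha\delta(X_\alpha)\ot Y_\alpha .
\]
This proves the last claim on generators. Both maps extend to products by the rule $\delta(uv)=\delta(u)\Delta(v)+\Delta(u)\delta(v)$.
\end{proof}

\section{The periplectic $q$-Brauer algebra as a centralizer}\label{sec:B}

\begin{definition}[\cite{AGG}]
The $\C(q)$-algebra $\mfB_{q,l}$ has generators $\mst_i,\msc_i$, $1\le i<l$. Generators whose indices differ by at least $2$ commute, and
\begin{gather}
\mst_i^2=\eps\,\mst_i+1,\qquad \msc_i^2=0,\qquad \mst_i\msc_i=q\,\msc_i,\qquad \msc_i\mst_i=-q^{-1}\msc_i,\label{eq:B1}\\
\mst_i\mst_{i+1}\mst_i=\mst_{i+1}\mst_i\mst_{i+1},\qquad \msc_i\msc_{i+1}\msc_i=-\msc_i,\qquad \msc_{i+1}\msc_i\msc_{i+1}=-\msc_{i+1},\label{eq:B2}\\
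\mst_i\mst_{i+1}\msc_i=-\msc_{i+1}\msc_i=\msc_{i+1}\mst_i\mst_{i+1}.\label{eq:B3}
\end{gather}
\end{definition}

In \cite{AGG} the relations \eqref{eq:B3} appear in the equivalent form $(\mst_i-\eps)\msc_{i+1}\msc_i=-\mst_{i+1}\msc_i$ and $\msc_{i+1}\msc_i(\mst_{i+1}-\eps)=-\msc_{i+1}\mst_i$; note that $\mst_i-\eps=\mst_i^{-1}$.

\begin{proposition}\label{prop:action}
The formulas $\mst_i\mapsto R_{i,i+1}$ and $\msc_i\mapsto\mfc_{i,i+1}$ define a homomorphism $\rho:\mfB_{q,l}\to\End_{\mfU_q\mfp_n}(V_q^{\ot l})$.
\end{proposition}

\begin{proof}
The operator $S_{13}S_{23}$ commutes with $R_{12}$ by Theorem~\ref{thm:YBE}, and with $\mfc_{12}$ by Lemma~\ref{lem:basic}(b). So the proposed images commute with $\mfU_q\mfp_n$.

The relations \eqref{eq:B1} follow from Lemma~\ref{lem:basic}(a) and the identities $\vartheta(\omega)=0$, $R\omega=q\omega$ and $\vartheta R=-q^{-1}\vartheta$, which can be read off from \eqref{eq:R}. The braid relation is Theorem~\ref{thm:YBE}. By \eqref{eq:zigzag}, $\mfc_{23}\mfc_{12}=-\sigma\mfc_{12}$ and $\mfc_{12}\mfc_{23}=\sigma^{-1}\mfc_{23}$, which gives the rest of \eqref{eq:B2}. Since $R_{12}R_{23}=\sigma S_{13}S_{23}$ and $\mfc_{23}\sigma=\sigma\mfc_{12}$, Lemma~\ref{lem:basic}(b) gives $R_{12}R_{23}\mfc_{12}=\sigma\mfc_{12}=\mfc_{23}R_{12}R_{23}$. This is \eqref{eq:B3}.
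\end{proof}

Put $f_k=\msc_1\msc_3\cdots\msc_{2k-1}$ for $0\le k\le l/2$, with $f_0=1$.

\begin{lemma}\label{lem:dim}
$\dim\mfB_{q,l}\le(2l-1)!!$.
\end{lemma}

\begin{proof}
Let $B$, $H$ and $B'$ be the unital $\mcA$-subalgebras generated, respectively, by all the generators, by the $\mst_i$, and by the $\mst_i,\msc_i$ with $i\ge3$. Then $H$ is a quotient of the Hecke algebra of $\mfS_l$. It generates $B$ together with $\msc_1$, by \eqref{eq:B3}.

Put $g=\mst_2\mst_3\mst_1\mst_2$. From \eqref{eq:B3} we get $g\msc_1=\msc_3\msc_2\msc_1=\msc_3g$ and $\msc_1\mst_1\mst_2\msc_1=-\msc_1\msc_2\msc_1$. With \eqref{eq:B1} and \eqref{eq:B2} this yields
\begin{equation}\label{eq:g}
\msc_1\mst_2\msc_1=-q\,\msc_1,\qquad \msc_1g\msc_1=\msc_1\msc_3\,g=g\,\msc_1\msc_3=-\msc_1\msc_3 .
\end{equation}
As a bimodule over the subalgebra generated by the $\mst_i$ with $i\neq2$, the algebra $H$ is generated by $1,\mst_2,g$. These correspond to the minimal double coset representatives of $\mfS_2\times\mfS_{l-2}$ in $\mfS_l$ (omit those that do not exist when $l<4$). Hence $\msc_1H\msc_1\subset\msc_1B'$, by \eqref{eq:B1} and \eqref{eq:g}. So $H+H\msc_1B'H$ is a left ideal of $B$ containing $1$, and therefore equals $B$. By induction on $l$, applied to $B'$, we obtain $B=\sum_kHf_kH$.

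Each $Hf_kH$ is a finitely generated $\mcA$-module. Its quotient by $(q-1)Hf_kH$ is an $\mfS_l\times\mfS_l$-module generated by the class of $f_k$. By \eqref{eq:B1}, and \eqref{eq:g} with shifted indices, this class is preserved up to sign by left and by right multiplication by $\mfS_2\wr\mfS_k$. It also commutes with the permutations of the last $l-2k$ letters. Nakayama's lemma now gives
\[
\dim\mfB_{q,l}\le\sum_k\frac{(l!)^2}{(2^kk!)^2\,(l-2k)!}=(2l-1)!!.
\]
The equality holds because the $k$-th term counts the perfect matchings of $\{1,\dots,2l\}$ with exactly $k$ pairs inside $\{1,\dots,l\}$.
\end{proof}

\begin{theorem}\label{thm:main}
The homomorphism $\rho:\mfB_{q,l}\to\End_{\mfU_q\mfp_n}(V_q^{\ot l})$ is surjective for all $n$ and $l$. If $n\ge l$, it is an isomorphism.
\end{theorem}

\begin{proof}
An endomorphism commuting with $\prod_{i>0}t_{ii}$, or with $\sum_{i>0}\msE_{ii}$, preserves the number of odd factors. So both centralizers below are purely even. We claim that
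\[
\dim\rho(\mfB_{q,l})\ \le\ \dim\End_{\mfU_q\mfp_n}(V_q^{\ot l})\ \le\ \dim\End_{\mfp_n}(V^{\ot l})\ \le\ \dim I_{2l}\ \le\ \dim\rho(\mfB_{q,l}).
\]
The first inequality is Proposition~\ref{prop:action}. For the second, commuting with the $\tau_\alpha$ is a system of linear equations over $\mcA$. By \eqref{eq:spec} it becomes at $q=1$ the condition of commuting with $\mfp_n$, and specialization cannot raise its rank.

For the third, let $M_0$ be the matching with pairs $\{j,l+j\}$. The map $\Phi\mapsto(\Phi\ot1)\Omega_{M_0}$ from $\End(V^{\ot l})$ to $V^{\ot2l}$ is injective, and it sends $\End_{\mfp_n}(V^{\ot l})$ into $I_{2l}$.

For the fourth, note that by \eqref{eq:zigzag} the operator $\mfc_{ab}$ acts on $\Omega_M$, up to sign, by replacing two distinct pairs $\{a,a'\},\{b,b'\}$ with $\{a,b\},\{a',b'\}$. Hence, if $M$ has $k$ pairs inside $\{1,\dots,l\}$, then
\[
\Omega_M=\pm\big(\pi\,\mfc_{12}\mfc_{34}\cdots\mfc_{2k-1,2k}\,\pi'\ot1\big)\Omega_{M_0}
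\]
for suitable $\pi,\pi'\in\mfS_l$. The operator on the right is the value at $q=1$ of the image under $\rho$ of a word in the generators. By Theorem~\ref{thm:FFT}, the $\Omega_M$ span $I_{2l}$. Matrices over $\mcA$ that are linearly independent at $q=1$ are linearly independent over $\C(q)$, so the fourth inequality follows.

All these dimensions are therefore equal, and $\rho$ is surjective.

Now let $n\ge l$. Given $M$, place $e_j$ and $e_{-j}$ in the two positions of its $j$-th pair, for $1\le j\le l$. The resulting basis tensor occurs in $\Omega_M$ and in no other $\Omega_{M'}$. So $\dim\rho(\mfB_{q,l})=\dim I_{2l}=(2l-1)!!$, and $\rho$ is injective by Lemma~\ref{lem:dim}.
\end{proof}

\begin{remark}
The proof shows that $\dim\mfB_{q,l}=(2l-1)!!$, and that $\rho$ is injective exactly when its classical counterpart is. By \cite[Theorem 8.3.1]{Co2}, this happens if and only if $l<(n+1)(n+2)/2$.
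\end{remark}

\begin{thebibliography}{BGJKW}

\bibitem[AGG]{AGG} S. Ahmed, D. Grantcharov, N. Guay, \emph{Quantized enveloping superalgebra of type $P$}, Lett. Math. Phys. \textbf{111} (2021), no. 3, Paper No. 84, arXiv:2101.09800.

\bibitem[BDEA$^+$]{BDEA} M. Balagovic, Z. Daugherty, I. Entova-Aizenbud, I. Halacheva, J. Hennig, M. S. Im, G. Letzter, E. Norton, V. Serganova, C. Stroppel, \emph{The affine $VW$ supercategory}, Selecta Math. (N.S.) \textbf{26} (2020), no. 2, Paper No. 20.

\bibitem[BGJKW]{BGJKW} G. Benkart, N. Guay, J. H. Jung, S.-J. Kang, S. Wilcox, \emph{Quantum walled Brauer--Clifford superalgebras}, J. Algebra \textbf{454} (2016), 433--474.

\bibitem[BR]{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[Co1]{Co} K. Coulembier, \emph{The periplectic Brauer algebra}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 441--482.

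\bibitem[Co2]{Co2} K. Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. (N.S.) \textbf{24} (2018), arXiv:1712.06248.

\bibitem[DLZ]{DLZ} P. Deligne, G. I. Lehrer, R. B. Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic super group}, Adv. Math. \textbf{327} (2018), arXiv:1508.04202.

\bibitem[FRT]{FRT} L. Faddeev, N. Reshetikhin, L. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem[Mo]{Mo} D. Moon, \emph{Tensor product representations of the Lie superalgebra $\mfp(n)$ and their centralizers}, Comm. Algebra \textbf{31} (2003), 2095--2140.

\bibitem[Ol]{Ol} G. Olshanski, \emph{Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra}, Lett. Math. Phys. \textbf{24} (1992), 93--102.

\bibitem[OV]{OV} A. Okounkov, A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

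\bibitem[RS]{RS} H. Rui, L. Song, \emph{The periplectic $q$-Brauer category}, arXiv:2209.02324.

\bibitem[Se]{Se} A. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Math. USSR Sbornik \textbf{51} (1985), 419--427.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Hecke symmetries associated with the polynomial algebra in 3 commuting indeterminates}, arXiv:2210.03491.

\end{thebibliography}
\end{document}
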